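\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

{\theoremstyle{definition}\newtheorem{definition}{Definition}}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rL}{\mathord{\text{\rm L}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the Speelman--Vaes \vspace{0.5ex}\\ classification of Cartan subalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
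\end{center}

\begin{abstract}\noindent
Speelman and Vaes classified a family of Cartan subalgebras of the II$_1$ factor $\rL^\infty(K^\Gamma) \rtimes (\Gamma \times \Lambda)$ up to unitary conjugacy, (stable) conjugacy by an automorphism and (stable) orbit equivalence. We give a short proof of their theorem. The last two classifications follow from a single fact: a Cartan inclusion fibred over $K^\Gamma/K$ remembers which elements of $K$ act on the fibre by inner automorphisms. Their assumption that $\Gamma$ is perfect turns out to be unnecessary.
\end{abstract}

\section{Introduction}

A Cartan subalgebra of a II$_1$ factor is described by a probability measure preserving (p.m.p.) equivalence relation and a scalar $2$-cocycle \cite{FM77}. There are three increasingly coarse ways to identify two Cartan subalgebras of the same factor: by an inner automorphism, by an arbitrary automorphism, or by an orbit equivalence that ignores the $2$-cocycles. In the hyperfinite II$_1$ factor, automorphisms already identify all Cartan subalgebras \cite{CFW81}. Connes and Jones \cite{CJ82} found the first factor where they do not.

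Speelman and Vaes \cite[Theorem 1]{SV11} solved all three classification problems for a family of Cartan subalgebras indexed by closed subgroups of a compact abelian group $K$. They deduced that conjugacy by an automorphism can be a complete analytic relation, and their factors later entered the non classification results of Spaas \cite{Sp18}. Their proof, the only one we know of, has three main parts. It describes the stable orbit equivalences between certain product actions \cite[Lemma 9]{SV11}, it establishes a non commutative cocycle superrigidity theorem by means of the basic construction \cite[Theorem 11]{SV11}, and it then computes a given stable automorphism on generators.

The proof below needs none of these three results. We regard the algebras as bundles over $Z = K^\Gamma/K$, whose fibre $P$ is a hyperfinite factor with an action of $K$. A F\o lner argument shows that a Cartan preserving isomorphism respects the base $Z$, up to an inner automorphism. Over $K^\Gamma$ it then becomes a field of isomorphisms between the fibres. This field is $\Gamma$-invariant up to a unitary cocycle, so it is constant up to inner automorphisms. In particular it matches the elements of $K$ that act in an inner way on the two fibres, and these are the invariants in the theorem. Conjugacy and orbit equivalence correspond to two choices of $P$, and the stable versions are obtained by tensoring $P$ with the hyperfinite II$_1$ factor.

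As in \cite{SV11}, the one deep ingredient is Popa's cocycle superrigidity theorem \cite{Po07}, which we use in its original form. Several other ideas are borrowed. Our bundle picture is a fixed point version of the change of variables in the proof of \cite[Theorem 11]{SV11}, and Spaas \cite{Sp18} also studies Cartan subalgebras fibre by fibre. The use of weak mixing to propagate the untwisting of a cocycle comes from \cite[Proposition 3.6]{Po07}. Steps 1 and 3 in Lemma \ref{lem.base} use it as \cite[Lemma 9]{SV11} does. Step 2 is a variant of the classical argument opposing amenability to property (T) (see \cite{Zi84}), and a comparison of projections like Step 4 appears in \cite[Section 3]{KS12}. Lemma \ref{lem.lift} is essentially \cite[Lemma 5.2]{PV08}. The elementary parts of Section \ref{sec.main} stay close to \cite{SV11}. All of these arguments are given in full.

\subsection*{Terminology}

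Compact groups are second countable, von Neumann algebras have separable predual, and identities between measurable maps hold almost everywhere for each fixed group element. The normalizer of $A \subset M$ is written $\cN_M(A)$. Two Cartan inclusions $A_i \subset M_i$ are \emph{stably isomorphic} if $A_1p_1 \subset p_1M_1p_1$ is isomorphic with $A_2p_2 \subset p_2M_2p_2$ for some non zero projections $p_i \in A_i$. When $M_1 = M_2$, this is what \emph{conjugacy by a stable automorphism} means. Equivalence relations are \emph{stably orbit equivalent} if they have isomorphic restrictions to non negligible sets. Subgroups are \emph{commensurate} if their intersection has finite index in each of them.

We use the following classical facts.
\begin{itemize}
\item[(F1)] An isomorphism of Cartan inclusions induces an orbit equivalence, and each element of the full group is implemented by a normalizing unitary. A stable orbit equivalence of free ergodic p.m.p.\ actions gives a stable isomorphism of their group measure space inclusions \cite{Si55,FM77}.

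\item[(F2)] All ergodic p.m.p.\ actions of countable abelian groups on non atomic spaces generate the same equivalence relation $\cR_0$ up to isomorphism, and $\cR_0$ is isomorphic with its restriction to any non negligible set \cite{Dy59,CFW81}.

\item[(F3)] In a finite von Neumann algebra of type I, any two maximal abelian subalgebras are unitarily conjugate \cite{Ka84}.
\end{itemize}
Let $D \subset R$ be the Cartan inclusion of an irrational rotation. Then (F2) has the following consequence.
\begin{itemize}
\item[(F4)] Stably isomorphic Cartan inclusions in II$_1$ factors become isomorphic after tensoring with $D \subset R$. Stably orbit equivalent II$_1$ relations become orbit equivalent after taking the product with $\cR_0$.
\end{itemize}
Indeed, if the projections $p \in A$ and $q \in D$ have equal non zero trace, then $p \otimes 1$ and $1 \otimes q$ are conjugate under the normalizer of $A \ovt D$, by ergodicity. By (F2), the corner of $A \ovt D \subset M \ovt R$ given by $1 \otimes q$ is isomorphic with the whole inclusion. The same argument applies to relations.

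\subsection*{Statement of the main result}

Throughout, $\Gamma$ is an infinite icc group with property (T), $K$ is a non trivial compact abelian group and $\Lambda < K$ is a countable dense subgroup. On $X = K^\Gamma$, with its Haar measure $\mu$, consider the commuting actions $(gx)_j = x_{jg}$ of $\Gamma$ and $(kx)_j = kx_j$ of $K$. Put
$$M = \rL^\infty(X) \rtimes (\Gamma \times \Lambda) \; .$$
A closed subgroup $K_1 < K$ is \emph{admissible} if $\Lambda_1 = \Lambda \cap K_1$ is dense in $K_1$. In that case
$$\cC(K_1) = \rL^\infty(X/K_1) \rtimes \Lambda_1$$
is a Cartan subalgebra of $M$ (see Lemma \ref{lem.examples}). We write $\cR(K_1)$ for its equivalence relation, and $\Aut K$ for the group of continuous automorphisms of $K$.

\begin{theorem}\label{thm.main}
Let $K_1,K_2 < K$ be admissible. Within each of the following three lists, the conditions are equivalent.
\begin{enumerate}
\item \begin{enumerate}
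\item $\cC(K_1)$ and $\cC(K_2)$ are unitarily conjugate.
\item $K_1$ and $K_2$ are commensurate.
\item $\Lambda K_1 = \Lambda K_2$.
\end{enumerate}
\item \begin{enumerate}
\item $\cC(K_1)$ and $\cC(K_2)$ are conjugate by an automorphism of $M$.
\item $\cC(K_1)$ and $\cC(K_2)$ are conjugate by a stable automorphism of $M$.
\item Some $\delta \in \Aut K$ satisfies $\delta(\Lambda) = \Lambda$ and $\delta(\Lambda K_1) = \Lambda K_2$.
\end{enumerate}
\item \begin{enumerate}
\item $\cR(K_1)$ and $\cR(K_2)$ are orbit equivalent.
\item $\cR(K_1)$ and $\cR(K_2)$ are stably orbit equivalent.
\item Some $\delta \in \Aut K$ satisfies $\delta(\Lambda K_1) = \Lambda K_2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1]{SV11}, without the hypothesis $[\Gamma,\Gamma] = \Gamma$.

\section{Proof of the main Theorem \ref{thm.main}}\label{sec.main}

Put $Z = X/K$. When convenient we identify $Z$ with the cross section $\{x \in X \mid x_e = e\}$. The action $\Gamma \actson Z$ is ergodic and essentially free. For freeness, fix $g \neq e$ and choose infinitely many $j$ such that the pairs $\{j,jg\}$ are disjoint. The variables $x_{jg}x_j^{-1}$ are independent and Haar distributed, while $gx \in Kx$ forces them all to be equal.

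\begin{definition}
A \emph{fibre} is a finite factor $P$ with a Cartan subalgebra $A = \rL^\infty(T)$ and a continuous action $\beta : K \to \Aut P$, subject to the following condition. The space $T$ carries commuting p.m.p.\ actions of $K$ and of a countable abelian group $B$, such that $\beta_k(a) = a \circ k^{-1}$ for $a \in A$, and such that the $B$-orbits form the equivalence relation of $A \subset P$.
\end{definition}

Since $P$ is a factor, $B \actson T$ is ergodic. To a fibre we associate
$$N(P) = \{F \in \rL^\infty(X,P) \mid F(kx) = \beta_k(F(x)) \;\text{for all}\; k \in K\} \; , \qquad M(P) = N(P) \rtimes \Gamma \; ,$$
where $\Gamma$ acts by $F \mapsto F \circ g^{-1}$. The $A$-valued functions in $N(P)$ form a subalgebra $C(P) = \rL^\infty(W)$, where $W = (X \times T)/K$ is the quotient by the diagonal action. The actions $\Gamma \actson X$ and $B \actson T$ induce an action of $\Gamma \times B$ on $W$. The projection $\pi : W \to Z$ is $\Gamma$-equivariant and $B$-invariant.

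\begin{lemma}\label{lem.cartan}
We have $\rL^\infty(Z)' \cap M(P) = N(P)$. Moreover $M(P)$ is a II$_1$ factor with Cartan subalgebra $C(P)$, whose equivalence relation is given by the orbits of $\Gamma \times B \actson W$.
\end{lemma}
\begin{proof}
The cross section identifies $C(P) \subset N(P)$ with $\rL^\infty(Z,A) \subset \rL^\infty(Z,P)$. It also identifies $W$ with $Z \times T$, where $B$ acts on $T$ only. The first claim now follows from the freeness of $\Gamma \actson Z$, and it implies that $C(P)$ is maximal abelian. The unitaries $u_g$, $g \in \Gamma$, and the constant functions $Z \to \cN_P(A)$ normalize $C(P)$ and, together with $C(P)$, generate $M(P)$. They induce the orbit relation of $\Gamma \times B \actson W$, which is ergodic.
\end{proof}

Our invariants are the subgroups
$$I(P) = \{k \in K \mid \beta_k \;\text{is inner}\} \; , \qquad J(P) = \{k \in K \mid kt \in Bt \;\text{for a.e.}\; t \in T\} \; .$$
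By (F1), $k \in J(P)$ iff $\beta_k$ agrees on $A$ with $\Ad u$ for some $u \in \cN_P(A)$. In particular $I(P) \subset J(P)$. The following result is proved in Section \ref{sec.rigid}.

\begin{theorem}\label{thm.fibre}
Assume that $K$ is infinite. Let $P_1,P_2$ be fibres such that the inclusions $C(P_i) \subset M(P_i)$ are isomorphic. Then there are $\delta \in \Aut K$, an isomorphism $\rho : P_1 \to P_2$ with $\rho(A_1) = A_2$, and unitaries $v_k \in \cN_{P_2}(A_2)$ such that
$$\rho \circ \beta_k \circ \rho^{-1} = \Ad v_k \circ \beta_{\delta(k)} \quad\text{for all}\;\; k \in K \; .$$
In particular, $\delta(I(P_1)) = I(P_2)$ and $\delta(J(P_1)) = J(P_2)$.
\end{theorem}

If $P$ is a fibre, so is $P \ovt R$, with Cartan subalgebra $A \ovt D$, action $\beta \otimes \id$ and group $B \times \Z$. Its inclusion $C(P \ovt R) \subset M(P \ovt R)$ equals $C(P) \ovt D \subset M(P) \ovt R$.

Now let $K_1 < K$ be admissible. Put
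$$T = K/K_1 \times \widehat{\Lambda_1} \; , \qquad B = \Lambda/\Lambda_1 \times \widehat{K_1} \; .$$
The natural homomorphism $B \to T$ is injective with dense range, so $B$ acts freely and ergodically on $T$ by translation. Let $k \in K$ act on $T$ by translating the first coordinate by $k^{-1}$. The map $(x,l,y) \mapsto (lx,y)$ identifies $\Gamma \times B \actson W$ with the free action
\begin{equation}\label{eq.product}
(\Gamma \times \Lambda K_1/K_1) \times \widehat{K_1} \;\actson\; X/K_1 \times \widehat{\Lambda_1} \; .
\end{equation}
We define two fibres over these data.
\begin{itemize}
\item $P(K_1)$ is $P = \rL^\infty(K) \rtimes \Lambda$, with subalgebra $A = \rL^\infty(K/K_1) \rtimes \Lambda_1 = \rL^\infty(T)$ and action $\beta_k(a u_s) = a(k \, \cdot \,) \, u_s$. Only $A$ depends on $K_1$.
\item $Q(K_1)$ is $\rL^\infty(T) \rtimes B$, with subalgebra $\rL^\infty(T)$. The group $K$ acts on $\rL^\infty(T)$ and fixes the canonical unitaries.
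\end{itemize}

\begin{lemma}\label{lem.examples}
Both $P(K_1)$ and $Q(K_1)$ are fibres. The inclusion associated with $P(K_1)$ is $\cC(K_1) \subset M$, so that $\cR(K_1)$ is the orbit relation of \eqref{eq.product}. The inclusion associated with $Q(K_1)$ is the group measure space inclusion of \eqref{eq.product}. Finally,
$$I(P(K_1) \ovt R) = \Lambda \; , \qquad J(P(K_1) \ovt R) = J(Q(K_1) \ovt R) = \Lambda K_1 \; .$$
\end{lemma}
\begin{proof}
The unitaries $\chi u_s$, with $(\chi,s) \in \widehat{K} \times \Lambda$, form an orthonormal basis of $\rL^2(P)$ and satisfy
$$(\chi u_s)(\chi' u_{s'}) = \chi(s') \, \overline{\chi'(s)} \; (\chi' u_{s'})(\chi u_s) \; .$$
So the relative commutant of a set of basis elements is again spanned by basis elements. Since $\Lambda$ is dense, $P$ is a factor. The algebra $A$ is spanned by the basis elements indexed by $K_1^\perp \times \Lambda_1$. A basis element $\chi u_s$ commutes with $A$ iff $s \in K_1$ and $\chi_{|\Lambda_1} = 1$. By admissibility this means that $\chi u_s \in A$, so $A$ is maximal abelian. The basis elements normalize $A$ and induce the translations of $T$ by $B$. Hence $P(K_1)$ is a fibre. For $Q(K_1)$ this is clear.

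An element of $\rL^\infty(X,P) = \rL^\infty(X \times K) \rtimes \Lambda$ belongs to $N(P)$ iff each of its Fourier coefficients has the form $(x,l) \mapsto F(lx)$. This identifies $N(P)$ with $\rL^\infty(X) \rtimes \Lambda$, equivariantly for $\Gamma$, and carries $C(P(K_1))$ onto $\cC(K_1)$. In the same way $N(Q(K_1)) = \rL^\infty(W) \rtimes B$.

The values of $J$ are read off from the actions on $T$. For $s \in \Lambda$ we have $\beta_s = \Ad u_s^*$. Since $I$ does not depend on the Cartan subalgebra,
$$\Lambda \subset I(P(K_1) \ovt R) = I(P(\{e\}) \ovt R) \subset J(P(\{e\}) \ovt R) = \Lambda \; . \qedhere$$
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm.main}}

\begin{proof}
Write $\Lambda_i = \Lambda \cap K_i$. Note that any two closed subgroups $K',K''$ with $K' \subset \Lambda K''$ satisfy $[K' : K' \cap K''] < \infty$, because the image of $K'$ in $K/K''$ is a countable compact group.

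{\bf The conditions in 1.} The remark just made gives (c) $\Rightarrow$ (b). If (b) holds, $K_0 = K_1 \cap K_2$ is open in $K_i$. So $K_i = \Lambda_i K_0$ and $\Lambda K_i = \Lambda K_0$, which gives (c).

To prove (b) $\Rightarrow$ (a), let $A_i \subset P$ be the Cartan subalgebra of $P(K_i)$. The subgroups $K_i^\perp \times \Lambda_i$ of $\widehat{K} \times \Lambda$ are commensurate. So $A_1 \vee A_2$ is a finitely generated module over its central subalgebra $A_1 \cap A_2$, and is therefore of type I. By (F3), $uA_1u^* = A_2$ for some unitary $u \in P$. The unitary $x \mapsto \beta_{x_e}(u)$ of $N(P)$ conjugates $\cC(K_1)$ onto $\cC(K_2)$.

To prove (a) $\Rightarrow$ (b), assume that $u \, \cC(K_1) u^* = \cC(K_2)$. Suppose that there is a sequence $s_n \in \Lambda_1$ lying in distinct cosets of $\Lambda_2$. Then $\|E_{\cC(K_2)}(a u_{s_n} b)\|_2 \to 0$ when $a,b$ have finite Fourier expansions, and hence for all $a,b \in M$. This is absurd for $a = u$ and $b = u^*$. So $\Lambda_1$ has finite image in $K/K_2$, and by density so does $K_1$. By symmetry, (b) holds.

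If $K$ is finite, all nine conditions in the theorem now hold. So we assume that $K$ is infinite. The implications (a) $\Rightarrow$ (b) in 2 and 3 are trivial.

{\bf The conditions in 3.} Assume (b). By Lemma \ref{lem.examples}, (F1) and (F4), the fibres $Q(K_i) \ovt R$ have isomorphic inclusions. Theorem \ref{thm.fibre} and the value of $J$ give (c).

Assume (c) and put $L = \Lambda K_2$ and $K_1' = \delta(K_1)$. The groups $L/K_1'$ and $L/K_2$ are countable, so $K_0 = K_1' \cap K_2$ has finite index in $K_1'$ and in $K_2$. If $K_1$ and $K_2$ are finite, then (a) follows from 1. Otherwise both are infinite. Write $\cS(K')$ for the orbit relation of $\Gamma \times L/K' \actson X/K'$. Using \eqref{eq.product} and (F2), and applying $\delta$ to each coordinate of $X$, we get
$$\cR(K_1) \cong \cS(K_1') \times \cR_0 \; , \qquad \cR(K_2) \cong \cS(K_2) \times \cR_0 \; .$$
Both $\cS(K_1')$ and $\cS(K_2)$ are restrictions of the ergodic relation $\cS(K_0)$, namely to fundamental domains of the finite groups $K_1'/K_0$ and $K_2/K_0$. Now (F4) gives (a).

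{\bf The conditions in 2.} Assume (b). By Lemma \ref{lem.examples} and (F4), the fibres $P(K_i) \ovt R$ have isomorphic inclusions. Theorem \ref{thm.fibre} and the values of $I$ and $J$ give (c).

Assume (c). Then $\delta(K_1)$ is admissible and $\Lambda \delta(K_1) = \Lambda K_2$. Applying $\delta$ to $\Lambda$ and to each coordinate of $X$ defines an automorphism of $M$ that carries $\cC(K_1)$ onto $\cC(\delta(K_1))$. By 1, the latter is unitarily conjugate to $\cC(K_2)$.
\end{proof}

\section{A rigidity theorem for the fibre}\label{sec.rigid}

In this section $K$ is infinite and we prove Theorem \ref{thm.fibre}. The data of the fibre $P_i$ carry the index $i$. By property (T), $\Gamma$ is finitely generated and $\Gamma_0 = [\Gamma,\Gamma]$ has finite index. So $\Gamma_0$ also has property (T), and both $\Gamma \actson X$ and $\Gamma_0 \actson X$ are Bernoulli actions with non atomic base.

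\begin{theorem}[{Popa \cite[Theorem 0.1]{Po07}}]\label{thm.popa}
Let $G \actson X$ be a Bernoulli action, with non atomic base, of an infinite property (T) group, and let $G$ act trivially on a standard probability space $T$. Let $\cV$ be a closed subgroup of the unitary group of a finite von Neumann algebra, for instance a countable or a compact group. Every measurable $1$-cocycle $\om : G \times X \times T \to \cV$ has the form
$$\om(g,x,t) = \vphi(gx,t) \, \theta_t(g) \, \vphi(x,t)^{-1}$$
for a measurable map $\vphi : X \times T \to \cV$ and a measurable family of homomorphisms $\theta_t : G \to \cV$.
\end{theorem}

We also need a well known form of weak mixing.

\begin{lemma}\label{lem.wm}
Let $G = \Gamma$ or $G = \Gamma_0$ act by isometries on a separable metric space $(E,d)$. Every $G$-equivariant measurable map $c : X \to E$ is essentially constant.
\end{lemma}
\begin{proof}
As $G \actson X \times X$ is ergodic, $d(c(x),c(x'))$ is essentially constant. By separability it is smaller than any given $\varepsilon > 0$ on a non negligible set, so it vanishes.
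\end{proof}

We first show that orbit equivalences respect the base $Z$.

\begin{lemma}\label{lem.base}
Let $\Delta : W_1 \to W_2$ be a measure preserving orbit equivalence between the actions $\Gamma \times B_i \actson W_i$. There exist $\theta \in \Aut \Gamma$, a measure preserving automorphism $f$ of $Z$ with $f(gz) = \theta(g) f(z)$, and an element $\eta$ of the full group of $\Gamma \times B_2 \actson W_2$ such that
$$\pi_2 \circ \eta \circ \Delta = f \circ \pi_1 \; .$$
\end{lemma}
\begin{proof}
Put $\psi = \pi_2 \circ \Delta$. Since $\Gamma \actson Z$ is free, the formula $\psi(rw) = \om(r,w) \psi(w)$ defines a $1$-cocycle $\om : (\Gamma \times B_1) \times W_1 \to \Gamma$. We pull $\psi$ and $\om$ back to $X \times T_1$. There $\om$ becomes a $1$-cocycle for $\Gamma \times H$, where $H = B_1 \times K$ and where $\om$ is trivial on the diagonally acting group $K$.

{\bf Step 1: untwisting.} By Theorem \ref{thm.popa} there is a map $\vphi : X \times T_1 \to \Gamma$ such that the cocycle $\om'(r,\xi) = \vphi(r\xi)^{-1} \om(r,\xi) \vphi(\xi)$ satisfies $\om'(g,x,t) = \theta_t(g)$ for $g \in \Gamma$, where $\theta_t : \Gamma \to \Gamma$ are homomorphisms. Every $l \in H$ commutes with $\Gamma$, so that
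$$\om'(l,gx,t) = \theta_{lt}(g) \, \om'(l,x,t) \, \theta_t(g)^{-1} \; .$$
By Lemma \ref{lem.wm}, $\om'(l,x,t)$ does not depend on $x$. It therefore conjugates $\theta_t$ to $\theta_{lt}$. There are only countably many homomorphisms $\Gamma \to \Gamma$, and $B_1 \actson T_1$ is ergodic. Hence a.e.\ $\theta_t$ is conjugate to one fixed $\theta$. Multiplying $\vphi$ on the right by a function of $t$, we may assume that $\theta_t = \theta$. Then $\om'(l,\,\cdot\,)$ takes values in the centralizer of $\theta(\Gamma)$ for every $l \in H$.

{\bf Step 2: $\theta(\Gamma)$ has finite index.} Put $\Sigma = \Gamma/\theta(\Gamma)$. The map $s(\xi) = \vphi(\xi)\theta(\Gamma) \in \Sigma$ satisfies $s(g\xi) = \om(g,\xi) s(\xi)$ for $g \in \Gamma$. For $w = K\xi \in W_1$, let $m(w)$ be the image of the Haar measure of $K$ under $k \mapsto s(k\xi)$. This probability measure on $\Sigma$ satisfies $m(gw) = \om(g,w) m(w)$. Choose a F\o lner sequence $\Phi_n \subset B_1$ and put
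$$m_n(w) = \frac{1}{|\Phi_n|} \sum_{b \in \Phi_n} \om(b,w)^{-1} m(bw) \; .$$
For $r = (g,b') \in \Gamma \times B_1$, the cocycle identity gives
$$\om(b,rw)^{-1} m(brw) = \om(r,w) \, \om(bb',w)^{-1} m(bb'w) \; .$$
Therefore
$$\|m_n(rw) - \om(r,w) m_n(w)\|_1 \leq \frac{|\Phi_n b' \bigtriangleup \Phi_n|}{|\Phi_n|} \to 0 \; .$$
Fix $\gamma \in \Gamma$. The measure preserving transformation $\Delta^{-1} \gamma \Delta$ of $W_1$ has the form $w \mapsto r(w) w$ with $r(w) \in \Gamma \times B_1$, and $\om(r(w),w) = \gamma$. By dominated convergence, the probability measures $\nu_n = \int m_n(w) \, dw$ satisfy
$$\|\nu_n - \gamma \nu_n\|_1 \leq \int \|m_n(r(w)w) - \gamma \, m_n(w)\|_1 \, dw \to 0 \; .$$
So the unit vectors $\nu_n^{1/2} \in \ell^2(\Sigma)$ are almost invariant. By property (T), $\ell^2(\Sigma)$ has a non zero invariant vector, and hence $\Sigma$ is finite.

{\bf Step 3: the conjugacy $f$.} Since $\Gamma$ is icc, the finite index subgroup $\theta(\Gamma)$ has trivial centralizer. So $\om'$ is trivial on $H$. It follows that $\vphi$ is $K$-invariant and that $\vphi^{-1} \psi$ is $H$-invariant. As $B_1 \actson T_1$ is ergodic, $\vphi^{-1}\psi$ factors through $Z$. We have found $f : Z \to Z$ with
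\begin{equation}\label{eq.base}
\pi_2(\Delta(w)) = \vphi(w) \, f(\pi_1(w)) \quad\text{and}\quad f(gz) = \theta(g) f(z) \; .
\end{equation}
By the first formula, preimages of null sets under $f$ are null.

In the same way $\Delta^{-1}$ yields $f'$ and $\theta'$. Then $f'(f(z)) = c(z) z$ for some map $c : Z \to \Gamma$, and $c(gz) = \theta'(\theta(g)) \, c(z) \, g^{-1}$. By Lemma \ref{lem.wm}, $c$ is constant. So $f' \circ f$ is given by an element of $\Gamma$ and $\theta' \circ \theta$ is inner. The same holds in the opposite order. Hence $\theta \in \Aut \Gamma$ and $f$ is a non singular automorphism. By ergodicity, $f$ preserves the measure.

{\bf Step 4: removing $\vphi$.} For $E \subset W_i = Z \times T_i$, let $|E|_z$ be the measure of the slice of $E$ over $z$. Put $E_g = \{w \in W_1 \mid \vphi(w) = g\}$ and $E'_g = g^{-1} \Delta(E_g)$. By \eqref{eq.base}, the measure preserving bijection $g^{-1} \Delta : E_g \to E'_g$ covers $f$. So $|E'_g|_{f(z)} = |E_g|_z$, and hence $\sum_g |E'_g|_z = 1$.

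We move the sets $E'_g$ along $B_2$-orbits onto a partition of $W_2$, by the usual exhaustion. Enumerate the pairs $(g,b) \in \Gamma \times B_2$. At stage $(g,b)$, apply $b$ to those points of $E'_g$ that have not been moved yet and whose image is not covered yet. This leaves unmoved sets $U_g \subset E'_g$ and an uncovered set $V$, with $\sum_g |U_g|_z = |V|_z$ and $bU_g \cap V = \emptyset$ for all $g,b$. Since $B_2$ is ergodic on each slice, all these sets are null. Define $\eta$ on $\Delta(E_g)$ as $g^{-1}$ followed by the move of $E'_g$. Then $\eta$ lies in the full group and $\pi_2 \circ \eta \circ \Delta = f \circ \pi_1$.
\end{proof}

The automorphism $\delta$ appears when we lift $f$ to $X$.

\begin{lemma}\label{lem.lift}
Let $f$ and $\theta$ be as in Lemma \ref{lem.base}. Then $f$ lifts to a measure preserving map $h : X \to X$ such that, for some $\delta \in \Aut K$,
$$h(gx) = \theta(g) h(x) \;\;\text{for all}\; g \in \Gamma_0 \quad\text{and}\quad h(kx) = \delta(k) h(x) \;\;\text{for all}\; k \in K \; .$$
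\end{lemma}
\begin{proof}
Take any measurable lift $h$. Then $h(gx) = c(g,x) \theta(g) h(x)$ for a $1$-cocycle $c : \Gamma \times X \to K$. By Theorem \ref{thm.popa}, we can multiply $h$ by a $K$-valued function so that $c$ becomes a homomorphism $\Gamma \to K$. This homomorphism vanishes on $\Gamma_0$, which gives the first formula. Next write $h(kx) = \delta(k,x) h(x)$. The function $\delta(k,\,\cdot\,)$ is $\Gamma_0$-invariant, hence equal to a constant $\delta(k)$. The homomorphism $\delta : K \to K$ is measurable, hence continuous.

The measure $h_*\mu$ is $\Gamma_0$-invariant and has the same image on $Z$ as $\mu$. So $\mu = \int_K k_* h_* \mu \, dk$ is an average of $\Gamma_0$-invariant measures. Since $\mu$ is ergodic, almost all of them equal $\mu$, and thus $h_*\mu = \mu$.

Construct $h'$ and $\delta'$ from $f^{-1}$ and $\theta^{-1}$ in the same way. Then $h' \circ h$ lifts the identity of $Z$ and commutes with $\Gamma_0$. By ergodicity it is the translation by a fixed element of $K$, so $\delta' \circ \delta = \id$. Similarly $\delta \circ \delta' = \id$.
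\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fibre}]
Let $\al : M(P_1) \to M(P_2)$ be an isomorphism with $\al(C(P_1)) = C(P_2)$. Apply Lemma \ref{lem.base} to the induced orbit equivalence, and compose $\al$ with the inner automorphism given by a normalizing unitary that implements $\eta$. Then $\al(a) = a \circ f^{-1}$ for all $a \in \rL^\infty(Z)$. By Lemma \ref{lem.cartan}, it follows that $\al(N(P_1)) = N(P_2)$ and that
$$\al(u_g) = w_g \, u_{\theta(g)} \quad\text{with}\quad w_g \in \cN_{N(P_2)}(C(P_2)) \; .$$

The isomorphism $\al : \rL^\infty(Z,P_1) \to \rL^\infty(Z,P_2)$ disintegrates over $f$ (see \cite[Section IV.8]{Ta79}). This gives a measurable field of isomorphisms $\al^0_z : P_1 \to P_2$ with $\al(F)(f(z)) = \al^0_z(F(z))$ and $\al^0_z(A_1) = A_2$. Take $h$ and $\delta$ from Lemma \ref{lem.lift} and put $\al_x = \beta_{h(x)_e} \circ \al^0_{Kx} \circ \beta_{x_e}^{-1}$ for $x \in X$. Viewing $F \in N(P_1)$ again as a function on $X$, we have $\al(F)(h(x)) = \al_x(F(x))$, and also
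\begin{equation}\label{eq.K}
\al_{kx} = \beta_{\delta(k)} \circ \al_x \circ \beta_k^{-1} \quad\text{for all}\;\; k \in K \; .
\end{equation}
For $g \in \Gamma_0$ put $w(g,x) = w_g(h(gx))$. Since $g \mapsto w_g u_{\theta(g)}$ is multiplicative, $w$ is a $1$-cocycle for $\Gamma_0 \actson X$ with values in $\cN_{P_2}(A_2)$. Evaluate the identity $\al(u_g F u_g^*) = w_g \, u_{\theta(g)} \al(F) u_{\theta(g)}^* \, w_g^*$ at the point $h(gx) = \theta(g) h(x)$. Letting $F$ run through a countable dense family, we find that
\begin{equation}\label{eq.Gamma}
\al_{gx} = \Ad w(g,x) \circ \al_x \quad\text{for all}\;\; g \in \Gamma_0 \; .
\end{equation}

The group $\cN_{P_2}(A_2)$ is closed in the unitary group of $P_2$. By Theorem \ref{thm.popa}, we can write $w(g,x) = v(gx) \sigma(g) v(x)^*$ for a measurable map $v : X \to \cN_{P_2}(A_2)$ and a homomorphism $\sigma : \Gamma_0 \to \cN_{P_2}(A_2)$. By \eqref{eq.Gamma}, for every $a \in P_1$ the map
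$$X \to \rL^2(P_2) : x \mapsto v(x)^* \al_x(a) v(x)$$
is equivariant for the unitary representation $\Ad \sigma$ of $\Gamma_0$. By Lemma \ref{lem.wm} it is essentially constant. Letting $a$ run through a countable $\|\cdot\|_2$-dense set, we obtain a single isomorphism $\rho : P_1 \to P_2$ with $\rho(A_1) = A_2$ and $\al_x = \Ad v(x) \circ \rho$ for a.e.\ $x$. Substituting this in \eqref{eq.K} gives, for every $k \in K$ and a.e.\ $x \in X$,
$$\rho \circ \beta_k \circ \rho^{-1} = \Ad \bigl( v(kx)^* \, \beta_{\delta(k)}(v(x)) \bigr) \circ \beta_{\delta(k)} \; .$$
The unitary in brackets normalizes $A_2$. Choosing one such $x$ for each $k$ defines $v_k$.
\end{proof}

\end{document}
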